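\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Echo chains by comparison]{On a comparison principle for echo chains in
  the linearized Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the viscous 2D Boussinesq equations without heat diffusion, in
  Zillinger's linearization around a traveling wave near Couette flow. He showed
  that this system is stable in the Gevrey 3 class and that chains of echoes
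  cause norm inflation and blow-up in Sobolev spaces. We give a short,
  self-contained proof of his theorem. Each Fourier mode of the vorticity solves
  a scalar relaxation equation. The maximum principle for this equation yields
  one inequality from which all upper bounds follow, and an explicit subsolution
  bounds each echo from below.
\end{abstract}
\keywords{Boussinesq equations, echo chains, Gevrey regularity, comparison principle}
\subjclass[2020]{35Q35, 76D05, 35B40}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

This article concerns the Boussinesq system with viscosity $\nu>0$ and no
diffusion of heat,
\begin{align}
  \label{eq:bous}
  \begin{split}
    \dt v + v\cdot\nabla v+\nabla p &= \nu\Delta v+\theta e_2, \qquad \nabla\cdot v=0,\\
    \dt\theta+v\cdot\nabla\theta&=0,
  \end{split}
\end{align}
for a velocity $v$ and a temperature $\theta$ on $\T\times\R$, close to the
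Couette flow $v=(y,0)$.

A shear flow damps perturbations of the velocity by mixing them \cite{Orr}.
Bedrossian and Masmoudi \cite{BM} proved this for the nonlinear Euler equations,
after the work of Mouhot and Villani \cite{MV} on Landau damping. Both results
need Gevrey regularity because of \emph{echoes}: a mode which is momentarily
unmixed excites another mode, which unmixes later and excites a third. Long
chains of echoes were constructed for nonlinear problems in \cite{DM,Bed}, and
for linearizations around waves in \cite{DZ,ZLandau}. We refer to \cite{KZ} for
magnetohydrodynamics and to \cite{Luo,ZZ} for recent nonlinear constructions in
kinetic theory.

For \eqref{eq:bous}, Masmoudi, Said-Houari and Zhao \cite{MSZ} established
nonlinear stability in Gevrey classes of order less than $3$. Zillinger \cite{Z}
then showed that the order $3$ is critical for a linearization around traveling
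waves. His proof, the only one known to us, treats four time regimes separately
by energy estimates and systems of bootstrap bounds, and obtains the lower bound
in four further stages. Here we prove the same theorem from two observations.
\begin{itemize}
\item Each mode of the vorticity \emph{relaxes} towards a multiple of the same
  mode of the temperature. Its supremum can therefore be estimated without
  regard to the relaxation rate. This gives a single inequality,
  \eqref{eq:main} below, which holds for all modes, times and viscosities.
\item Relaxation \emph{preserves order}. An echo can therefore be bounded from
  below by an explicit subsolution, and there is no cancellation between
  temperature and vorticity to be excluded.
\end{itemize}

\subsection{Traveling Waves}
As observed in \cite{Z}, the system \eqref{eq:bous} has solutions with vorticity
$-1+f(t)\cos(x-ty)$ and temperature $g\sin(x-ty)$, where $g$ is constant and
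$\dot f=-\nu(1+t^2)f+g$. If $f(0)=0$, then $|f|\le 3|g|/(\nu(1+t^2))$, because
$\int_s^t(1+r^2)\,dr\geq (t-s)(1+t^2)/3$ for $0\le s\le t$. We assume only that
$f$ is continuous and that
\begin{align}
  \label{eq:assume}
  g=2c\nu,\qquad 0<c<0.001,\qquad |f(t)|\le\frac{8c}{1+t^2}.
\end{align}
The model of \cite{Z} is the linearization around the wave, with the advection
by the velocity of the wave omitted and the $x$-averages set to zero:
\begin{align}
  \label{eq:lin}
  \begin{split}
    \dt\omega+y\p_x\omega+\big(v\cdot\nabla[f(t)\cos(x-ty)]\big)_{\neq}
    &=\nu\Delta\omega+\p_x\theta,\\
    \dt\theta+y\p_x\theta+\big(v\cdot\nabla[g\sin(x-ty+\gamma)]\big)_{\neq}&=0.
  \end{split}
\end{align}
Here $v=(-\p_y,\p_x)\Delta^{-1}\omega$, and $(\cdot)_{\neq}$ removes the
$x$-average. The wave above corresponds to $\gamma=0$, while the system displayed
in \cite[Section 1.1]{Z} has $\gamma=\pi/2$. We allow any $\gamma\in\R$.

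\subsection{Main Results}
All Fourier transforms and Sobolev norms are taken in the coordinates
$(x-ty+\gamma,y)$, which move with the shear. We write $\theta_k(t,\eta)$ for
the Fourier transform of $\theta$, so that $\eta$ is the sheared frequency. As in
\cite{Z} we set $G=\nu\p_x\omega+\p_x^2\Delta^{-1}\theta$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Z}}]
  \label{thm:main}
  Consider \eqref{eq:lin} under the assumptions \eqref{eq:assume}, and let $C=4$.
  \begin{enumerate}[(i)]
  \item \emph{Stability.} For every $N\in\R$ there is a constant $C_N$,
    depending only on $N$, such that for all $t\ge0$
    \begin{multline*}
      \sum_k\int e^{\frac C2\sqrt[3]{|\eta|}}(1+k^2)^N
      \big(|\theta_k(t)|^2+|\eta||G_k(t)|^2\big)\,d\eta\\
      \le C_N\sum_k\int e^{C\sqrt[3]{|\eta|}}(1+k^2)^N
      \big(|\theta_k(0)|^2+|\eta||G_k(0)|^2\big)\,d\eta .
    \end{multline*}
  \item \emph{Norm inflation.} Let $c\eta>\nu^{-3/2}$. There are data with
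    $G(0)=0$, whose frequencies in $y$ lie in an arbitrarily small neighborhood
    of $\pm\eta$, such that
    \[\|\theta(t)\|_{L^2}\ge\exp(\sqrt[3]{c\eta})\quad\text{for all } t\ge2\eta.\]
    Here $\|\theta(0)\|_{L^2}=1$ if $\sqrt[3]{c\eta}\ge25$, and
    $\|\theta(0)\|_{L^2}=2e^{25}$ otherwise. Afterwards the solution is stable:
    $G(t)\to0$ and $\theta(t)\to\theta^\infty$ in $L^2$, and
    $\|\theta(t)-\theta^\infty\|_{L^2}\le\frac1{100}\|\theta^\infty\|_{L^2}$
    for $t\ge2\eta$.
  \item \emph{Blow-up.} Let $s_0\in\R$ and $C'=\sqrt[3]{c}<C$. There are data with
    \[\sum_k\int e^{C'\sqrt[3]{|\eta|}}(1+k^2)^N
      \big(|\theta_k(0)|^2+|\omega_k(0)|^2\big)\,d\eta<\infty
      \quad\text{for all }N,\]
    such that, as $t\to\infty$, $\theta(t)$ converges in $H^s$ for $s<s_0$ and
    $\|\theta(t)\|_{H^s}\to\infty$ for $s\ge s_0$. Moreover, $v(t)$ and
    $\omega(t)$ tend to zero in $H^s$ for $s<s_0+1$, while
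    $\|\omega(t)\|_{H^s}\to\infty$ for $s>s_0+\frac32$.
  \end{enumerate}
\end{theorem}

We add some comments.
\begin{itemize}
\item The statement of (ii) in \cite{Z} does not prescribe the size of
  $\theta(0)$, and the chain with normalized data is constructed there for
  $\sqrt[3]{c\eta}>1000\max(\nu^{-1},1)$ \cite[Proposition 4.2]{Z}. Some absolute
  threshold, such as our $25$, is necessary for normalized data. Indeed, for
  large $\nu$ the hypothesis allows $c\eta$ to be small, and then the growth
  factor is only $1+O(c\eta)$ by Proposition \ref{prop:upper}.
\item For $-1<s_0\le0$ in (iii), the temperature diverges in $L^2$ while the
  velocity is damped in $L^2$.
\item Several ideas are taken from earlier work. The product
  $\prod_k c\eta/k^3$ which governs the chain appears in \cite{MSZ,Z}, and
  resonant intervals go back to \cite{BM}. The choice of single-mode data and the
  superposition which gives blow-up follow \cite{Z,DZ}. Estimating the field
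  rather than the transported quantity is modeled on the treatment of the density
  in Landau damping \cite{MV}. What we add is the comparison argument, which
  makes an evolution equation for $G$ unnecessary. We use no result of these
  papers.
\end{itemize}

\subsection{Outline of the Article}
In Section \ref{sec:modes} we derive the equations for the modes and the main
inequality. Section \ref{sec:stability} deduces part (i). In Section
\ref{sec:echo} we construct the echo chain and prove parts (ii) and (iii).

\subsection{Notation}
For $\eta\neq0$ and $k\ge1$ we set
\begin{align*}
  K=\sqrt[3]{c|\eta|},\qquad R_k=\frac{c\eta}{k^3},\qquad
  \delta_k=\frac{k^2}{|\eta|},\qquad \ell_k(t)=\frac1{1+(t-\eta/k)^2}.
\end{align*}
Note that $|R_k|\delta_k=c/k$ and $\int_\R\ell_k=\pi$. If $\eta>0$, the
\emph{resonant interval} of the mode $k$ is
\[I_k=(t_k,t_{k-1}),\qquad\text{where } t_k=\frac{\eta}{k+1/2}\text{ for }k\geq0 .\]
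In particular $t_0=2\eta$. If $\eta<0$ there are no resonances, and we put
$t_k=\infty$ and $I_k=\emptyset$. Terms containing a Fourier mode with index $0$
are understood to vanish.

\section{The Mode Equations and a Comparison Principle}
\label{sec:modes}

In the moving coordinates $\Delta$ becomes $\Delta_t=\p_x^2+(\p_y-t\p_x)^2$, and
$v\cdot\nabla h(x)$ becomes $-h'(x)\p_y\phi$ with $\phi=\Delta_t^{-1}\omega$.
Thus \eqref{eq:lin} reads
\begin{align*}
  \dt\theta=(g\cos(x)\,\p_y\phi)_{\neq},\qquad
  \dt\omega=\nu\Delta_t\omega+\p_x\theta-(f\sin(x-\gamma)\,\p_y\phi)_{\neq}.
\end{align*}
Different frequencies $\eta$ do not interact, and neither do positive and
negative $k$. Since complex conjugation exchanges $(k,\eta)$ and $(-k,-\eta)$,
we fix $\eta\ne0$ and consider only $k\ge1$. We replace the vorticity by
\begin{align}
  \label{eq:z}
  z_k=-\frac{ic\nu\eta}{k^2}\,\omega_k=R_k(\ell_k\theta_k-G_k).
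\end{align}
The symbol of $-\Delta_t$ is $k^2/\ell_k$, so that
$c\nu(\p_y\phi)_k=\ell_kz_k$. The equations become
\begin{align}
  \label{eq:theta}
  \dot\theta_k&=\ell_{k-1}z_{k-1}+\ell_{k+1}z_{k+1},\\
  \label{eq:relax}
  \dot z_k&=\frac{\nu k^2}{\ell_k}\big(R_k\ell_k\theta_k-z_k\big)+F_k,
\end{align}
where $F_k$ is a linear combination of $z_{k-1}$ and $z_{k+1}$ with
\begin{align}
  \label{eq:F}
  |F_k|\le\frac{|\eta||f|}{2k^2}\big(\ell_{k-1}|z_{k-1}|+\ell_{k+1}|z_{k+1}|\big).
\end{align}
Equation \eqref{eq:relax} is controlled by the following elementary fact.

\begin{lemma}[Comparison]
  \label{lem:comp}
  Let $a,w,F$ be continuous functions of time with $a\ge0$. If
  $\dot u=a(w-u)+F$, then
  \[|u(t)|\le|u(0)|+\sup_{[0,t]}|w|+\int_0^t|F|.\]
  If $u,w$ are real and $\dot u\ge a(w-u)-|F|$, then the same bound holds for
  $-u(t)$, with $|w|$ replaced by $w_-=\max(-w,0)$.
\end{lemma}

\begin{proof}
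  With $S(t,s)=\exp(-\int_s^ta)\in(0,1]$, Duhamel's formula is
  \begin{align}
    \label{eq:duhamel}
    u(t)=S(t,0)u(0)+\int_0^tw(s)\,\p_sS(t,s)\,ds+\int_0^tS(t,s)F(s)\,ds,
  \end{align}
  and $\p_sS\ge0$ has integral at most $1$. In the second case
  \eqref{eq:duhamel} holds with ``$\geq$'' and with $-|F|$ in place of $F$.
\end{proof}

We follow the solution through the quantities
\begin{gather*}
  Z_k(t)=\sup_{[0,t]}|z_k|,\qquad V_k(t)=\max\big(Z_{k-1}(t),Z_{k+1}(t)\big),\\
  \Theta_k=\theta_k(0)+\int_0^{t_k}\ell_{k+1}z_{k+1}\,dt\qquad(\eta>0,\ k\ge0).
\end{gather*}
Thus $\Theta_k$ is what the mode $k$ has received from above when its own
resonance begins. Clearly
\begin{align}
  \label{eq:trivial}
  \int_0^t|\dot\theta_k|\le2\pi V_k(t),\qquad
  |\Theta_k-\theta_k(0)|\le\pi Z_{k+1}(t_k).
\end{align}

Let us record why weighted norms of $Z(t)$ are finite for finite $t$. Write
\eqref{eq:theta} and \eqref{eq:relax} as integral equations for
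$(\theta-\theta(0),z)$, using \eqref{eq:duhamel}. The inhomogeneous term is at
most $|z_k(0)|+|R_k\theta_k(0)|$. The remaining terms couple a mode only to itself
and its neighbors, with coefficients bounded uniformly in $k$ and $t$. Hence
Picard iteration gives a unique global solution. Moreover, $Z(t)$ lies in every
weighted $\ell^2$ space which contains this bound on the inhomogeneous term,
provided that the ratios of neighboring weights are bounded.

\begin{lemma}[Coefficient estimates]
  \label{lem:coeff}
  For $k\geq1$ and $t\geq0$ we have
  \begin{gather}
    \label{eq:off}
    \ell_k(t)\le9\delta_k^2\quad\text{and}\quad|R_k|\ell_k(t)\le\frac{3c}{2k}
    \qquad\text{if }t\notin I_k,\\
    \label{eq:intF}
    \int_0^t|F_k|\le\min\Big(\frac{4\pi c}k,\,32\pi c\,\delta_k\Big)V_k(t).
  \end{gather}
  If $\eta>0$, then in addition
  \begin{gather}
    \label{eq:tails}
    \int_{-\infty}^{t_k}\ell_k\le\frac{k(2k+1)}\eta,\qquad
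    \int_{t_{k-1}}^\infty\ell_k\le\frac{k(2k-1)}\eta,\\
    \label{eq:frozen}
    |\theta_k(t)-\Theta_k|\le6\delta_kV_k(t)\qquad\text{if }t\in I_k.
  \end{gather}
\end{lemma}

\begin{proof}
  For $\eta>0$ the endpoints of $I_k$ have distance $\eta/(k(2k\pm1))$ from
  $\eta/k$, which gives \eqref{eq:tails}. For either sign of $\eta$ we have
  $|t-\eta/k|\ge1/(3\delta_k)$ outside $I_k$. Then \eqref{eq:off} follows from
  $1+r^2\ge\max(r^2,2r)$.

  For \eqref{eq:intF} we insert \eqref{eq:assume} into \eqref{eq:F} and use
  \[\int_\R\frac{\ell_j(t)}{1+t^2}\,dt=\frac{2\pi}{4+\eta^2/j^2}
    \le\min\Big(\frac{\pi j}{2|\eta|},\frac{2\pi j^2}{\eta^2}\Big),
    \qquad j=k\pm1 .\]
  Finally, for $t\in I_k$,
  \[\theta_k(t)-\Theta_k=\int_{t_k}^t\ell_{k+1}z_{k+1}+\int_0^t\ell_{k-1}z_{k-1}.\]
  By \eqref{eq:tails} this is at most $V_k(t)/\eta$ times
  $(k+1)(2k+1)+(k-1)(2k-1)\le6k^2$ in modulus.
\end{proof}

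\begin{prop}[Main inequality]
  \label{prop:main}
  Let $d_k=|z_k(0)|+\min(|R_k|,\frac{3c}{2k})|\theta_k(0)|$. For all $k\ge1$ and
  $t\ge0$,
  \begin{align}
    \label{eq:main}
    Z_k(t)\le d_k+\frac{7\pi c}{k}V_k(t)+\one_{t>t_k}R_k|\Theta_k|.
  \end{align}
\end{prop}

\begin{proof}
  Apply Lemma \ref{lem:comp} to \eqref{eq:relax}, with $w=R_k\ell_k\theta_k$, and
  let $s\le t$. If $s\notin I_k$, then \eqref{eq:trivial} and \eqref{eq:off} give
  \[|w(s)|\le\min\Big(|R_k|,\frac{3c}{2k}\Big)|\theta_k(0)|+\frac{3\pi c}kV_k(t).\]
  If $s\in I_k$, then $t>t_k$, and \eqref{eq:frozen} gives
  $|w(s)|\le R_k|\Theta_k|+\frac{6c}kV_k(t)$. It remains to add
  \eqref{eq:intF}.
\end{proof}

\section{Stability and Gevrey 3 Regularity}
\label{sec:stability}

In any reasonable norm the middle term of \eqref{eq:main} can be absorbed into
the left-hand side. What remains is a recursion over the resonances.

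\begin{prop}
  \label{prop:upper}
  Let $\lambda_k>0$ be weights with $\frac12\le\lambda_{k+1}/\lambda_k\le2$, and
  write $\|u\|_\lambda=\|(\lambda_ku_k)_k\|_{\ell^2}$. Suppose that
  $D=\big\|\big(|R_k|(3|\theta_k(0)|+|G_k(0)|)\big)_k\big\|_\lambda$ is finite.
  Then
  \[\|Z(\infty)\|_\lambda\le4e^{8K}D,\qquad
    \big\|\sup_t|\theta(t)-\theta(0)|\big\|_\lambda\le32\pi e^{8K}D.\]
  Moreover, each $\theta_k(t)$ converges and each $z_k(t)$ tends to zero as
  $t\to\infty$.
\end{prop}

\begin{proof}
  We have $\|V(t)\|_\lambda\le4\|Z(t)\|_\lambda$ and $28\pi c<0.1$. By
  \eqref{eq:z}, the sequence $d_k+|R_k\theta_k(0)|$ has norm at most $D$. If
  $\eta<0$, then \eqref{eq:main} immediately gives $\|Z(t)\|_\lambda\le2D$.

  Let $\eta>0$. Put $M_k=\|Z(t_k)\|_\lambda$ for $k\ge1$, and
  $M_0=\|Z(T)\|_\lambda$ for an arbitrary finite $T\geq t_0$. At the time
  defining $M_{k-1}$, the last term of \eqref{eq:main} is present only for modes
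  $j\ge k$. For these, \eqref{eq:trivial} gives
  $R_j|\Theta_j|\le R_j|\theta_j(0)|+\pi R_kZ_{j+1}(t_k)$. Hence
  $0.9M_{k-1}\le D+2\pi R_kM_k$, and so
  \[M_{k-1}\le2D+7R_kM_k .\]
  Let $p$ be the number of $k\geq1$ with $14R_k>1$. Since
  $M_{p+1}\le M_p<\infty$, the case $k=p+1$ yields $M_p\le4D$. For $k\le p$, a
  bound $M_k\le B$ with $B\ge4D$ implies $M_{k-1}\le14R_kB$. Therefore
  \[M_0\le4D\prod_{k=1}^p14R_k=4D\bigg(\frac{(\sqrt[3]{14}\,K)^p}{p!}\bigg)^3
    \le4De^{3\sqrt[3]{14}K}\le4De^{8K}.\]

  The claims on $\theta$ now follow from \eqref{eq:trivial}. Since $\theta_k$ is
  bounded, $\ell_k\theta_k\to0$, and $F_k$ is integrable by \eqref{eq:intF}. Thus
  \eqref{eq:duhamel}, in which $S(t,s)\le e^{-\nu(t-s)}$, shows that
  $z_k(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
  Write $\|u\|_N^2=\sum_k(1+k^2)^N|u_k|^2$ and
  $A=\|\theta(0)\|_N+\|G(0)\|_N$. The weight $\lambda_k=(k+2|N+3|)^{N+3}$ is
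  admissible and comparable to $k^{N+3}$, so $D\le C_Nc|\eta|A$. Since
  $G_k=\ell_k\theta_k-z_k/R_k$, Proposition \ref{prop:upper} gives
  \begin{align}
    \label{eq:fixed}
    \begin{split}
      \|\theta(t)-\theta(0)\|_N&\le C_Nc|\eta|e^{8K}A,\\
      \|G(t)\|_N&\le\|\theta(t)\|_N+C_Ne^{8K}A .
    \end{split}
  \end{align}
  Consequently
  \[\|\theta(t)\|_N^2+|\eta|\|G(t)\|_N^2\le C_N(1+|\eta|)^3e^{16K}
    \big(\|\theta(0)\|_N^2+|\eta|\|G(0)\|_N^2\big).\]
  As $16K\le1.6\sqrt[3]{|\eta|}$, the prefactor is at most
  $C_Ne^{2\sqrt[3]{|\eta|}}$. Now multiply by $e^{2\sqrt[3]{|\eta|}}$ and
  integrate in $\eta$.
\end{proof}

The bounds \eqref{eq:fixed} also hold with the supremum in time taken mode by
mode. By dominated convergence, $\theta(t)$ therefore converges and $G(t)\to0$ in
$L^2$ for all $L^2$ data with bounded frequency support in $y$.

\section{Echo Chains and Blow-up}
\label{sec:echo}

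The remaining two parts of Theorem \ref{thm:main} rest on the following
description of one chain.

\begin{theorem}
  \label{thm:chain}
  Let $c\eta\ge\nu^{-3/2}$, $K\ge24$ and $n=\lfloor K/2\rfloor$. Consider the
  solution with $\theta_k(0)=\one_{k=n}$ and $G(0)=0$, and set
  $\psi(\eta)=|\Theta_0|$. Then $\psi\ge4e^K$. Moreover, with a constant $C_\nu$
  depending only on $\nu$,
  \begin{enumerate}[(a)]
  \item $|\theta_2(t)|\ge\psi/2$ for $t\ge2\eta$,
  \item $\|\theta(t)-\theta^\infty\|_{\ell^2}\le\frac1{100}\|\theta^\infty\|_{\ell^2}$
    for $t\ge2\eta$, where $\theta^\infty=\lim_{t\to\infty}\theta(t)$,
  \item $|\theta_k(t)|+|z_k(t)|\le C_\nu2^{-k}\psi$ for all $k\geq 1$ and $t\geq0$,
  \item $|z_1(t)|\ge\psi/C_\nu$ for $|t-\eta|\le1$.
  \end{enumerate}
\end{theorem}

We first superpose these chains. The data are prescribed for positive $k$ and
positive frequencies in $y$, and are made real by adding the complex conjugate.

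\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
  For (ii) we use frequencies $\xi\in[\eta-\epsilon,\eta]$. If
  $\sqrt[3]{c\eta}\ge25$ and $\epsilon$ is small, then Theorem \ref{thm:chain}
  applies to each such $\xi$, and
  $2\exp(\sqrt[3]{c\xi})\ge\exp(\sqrt[3]{c\eta})$. Take $\theta_k(0,\xi)$ to be a
  constant multiple of $\one_{k=n(\xi)}$, normalized in $L^2$. The claims follow
  from (a), (b), Plancherel's theorem and the last remark of Section
  \ref{sec:stability}.

  If $\sqrt[3]{c\eta}<25$, take instead a multiple of $\one_{k=n}$ with one very
  large $n$. Proposition \ref{prop:upper} with $\lambda\equiv1$ gives
  $\|\theta(t)-\theta(0)\|_{L^2}\le10^{-3}\|\theta(0)\|_{L^2}$ for all $t$, since
  $R_n\to0$ as $n\to\infty$. It suffices to choose
  $\|\theta(0)\|_{L^2}=2e^{25}$.

  For (iii) let $\eta_*=c^{-1}\max(24^3,\nu^{-3/2})$, and set $G(0)=0$ and
  \[\theta_k(0,\eta)=\frac{\eta^{-s_0-1/2}}{\psi(\eta)}\,\one_{k=n(\eta)}
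    \one_{\eta\ge\eta_*}.\]
  The function $\psi$ is piecewise continuous. Since $\psi\ge e^K$, $n\le K$ and
  $|\omega_k(0)|\le|\theta_k(0)|/\nu$, these data have the stated Gevrey
  regularity. In the following, implicit constants do not depend on $t$, $k$ or
  $\eta$. By (c) and \eqref{eq:z},
  \[|\theta_k(t,\eta)|\lesssim2^{-k}\eta^{-s_0-1/2},\qquad
    |v_k(t,\eta)|\le|\omega_k(t,\eta)|\lesssim k^22^{-k}\eta^{-s_0-3/2}.\]
  By Proposition \ref{prop:upper}, $\theta_k(t,\eta)$ converges and
  $\omega_k(t,\eta)\to0$ for each $(k,\eta)$. Dominated convergence proves the
  convergence statements. On the other hand, for large $t$, (a) and (d) give
  \[\|\theta(t)\|_{H^s}^2\gtrsim\int_{\eta_*}^{t/2}\eta^{2(s-s_0)-1}\,d\eta,\qquad
    \|\omega(t)\|_{H^s}^2\gtrsim\int_{t-1}^{t+1}\eta^{2(s-s_0)-3}\,d\eta .\]
  These tend to infinity for $s\ge s_0$ and for $s>s_0+\frac32$, respectively.
\end{proof}

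In the rest of this section we consider the solution of Theorem \ref{thm:chain}.
We have $n\ge12$, $R_k\ge8$ for $k\le n$, and $R_k<8$ for $k>n$. Since
$z_k(0)=R_k\ell_k(0)\theta_k(0)$, \eqref{eq:off} shows that
\[d_n\le 3c/n\le c/4,\qquad d_k=0\quad\text{for }k\neq n.\]
We prove by downward induction on $k$, starting at $k=n$, that
\begin{align}
  \label{eq:H}
  \tag{$H_k$}
  2^j|\Theta_j|\le2^k|\Theta_k|\qquad\text{for all }j\ge k .
\end{align}

\subsection{Before the First Echo}

\begin{lemma}
  \label{lem:start}
  We have $|\Theta_n|\ge\frac12$, and $(H_n)$ holds.
\end{lemma}

\begin{proof}
  Let $\lambda_k=100^{\max(k-n,0)}$ and $B=\sup_k\lambda_kZ_k(t_n)<\infty$.
  Multiply \eqref{eq:main} at $t=t_n$ by $\lambda_k$. For $k\le n$ we obtain
  $\lambda_kZ_k(t_n)\le d_n+7\pi cB$. For $k>n$ we use
  $|\Theta_k|\le\pi Z_{k+1}(t_n)$ and obtain
  \[\lambda_kZ_k(t_n)\le\frac{700\pi c}{13}B+\frac{8\pi}{100}B\le\frac B2 .\]
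  Hence $B\le2d_n\le c/2$. By \eqref{eq:trivial},
  $|\Theta_k-\theta_k(0)|\le c\,100^{n-k}$ for $k\ge n$, which implies both
  claims.
\end{proof}

\subsection{The Growth in One Echo}
The viscosity enters the lower bound through the number
$m_k=\min(1,\nu k^2)^{2/3}$. The hypothesis $c\eta\ge\nu^{-3/2}$ means that
$\nu K^2\ge1$. Hence, for $k\le n$,
\begin{align}
  \label{eq:m}
  m_k\ge(k/K)^{4/3},\qquad \delta_k=ck^2/K^3\le c\,m_k .
\end{align}

\begin{lemma}[Subsolution]
  \label{lem:sub}
  Let $b=\frac43m_k^{-1/2}$ and $h(t)=(b^2+(t-\eta/k)^2)^{-1}$. Then
  $h\le\ell_k$ and
  \[\dot h\le\frac{\nu k^2}{\ell_k}(\ell_k-h),\qquad\int_\R\ell_kh\ge m_k .\]
\end{lemma}

\begin{proof}
  We have $\dot h\le h/b$ and $(\ell_k-h)/\ell_k=(b^2-1)h$. Since $b\ge\frac43$,
  \[\nu k^2b(b^2-1)\ge\frac7{16}m_k^{3/2}b^3=\frac{28}{27}>1,\qquad
    \int_\R\ell_kh=\frac{\pi}{b(b+1)}\ge\frac{4\pi}{7b^2}=\frac{9\pi}{28}m_k .
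    \qedhere\]
\end{proof}

\begin{prop}
  \label{prop:echo}
  Let $1\le k\le n$ and suppose that $(H_k)$ holds. Then
  \begin{align}
    \label{eq:gain}
    |\Theta_{k-1}|\ge0.89\,m_kR_k|\Theta_k|\ge e\,(n/k)^{5/3}|\Theta_k| .
  \end{align}
  In particular, $(H_{k-1})$ holds.
\end{prop}

\begin{proof}
  We first bound all modes from above. Let $T=t_{k-1}$, or any finite $T\geq t_0$
  if $k=1$, and let $B=\sup_j2^jZ_j(T)<\infty$. By Lemma \ref{lem:start} and
  $(H_k)$ we have $2^nd_n\le c\,2^k|\Theta_k|$. The last term of \eqref{eq:main}
  is present only for modes $j\ge k$, so $(H_k)$ gives
  $B\le14\pi cB+(1+c)2^kR_k|\Theta_k|$. Therefore
  \begin{align}
    \label{eq:envelope}
    Z_j(T)\le2^{k+1-j}R_k|\Theta_k|\quad\text{for all }j,\qquad
    V_k(T)\le4R_k|\Theta_k| .
  \end{align}

  Multiplying the solution by a constant of modulus one, we may assume that
  $\Theta_k>0$. With $h$ from Lemma \ref{lem:sub}, put
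  \[u=\re z_k-0.9R_k\Theta_kh,\qquad w=R_k\ell_k(\re\theta_k-0.9\Theta_k).\]
  By \eqref{eq:relax} and Lemma \ref{lem:sub},
  \[\dot u\ge\frac{\nu k^2}{\ell_k}(w-u)-|F_k| .\]
  On $I_k$, \eqref{eq:frozen} and \eqref{eq:envelope} give
  $|\theta_k-\Theta_k|\le24c\,\Theta_k$, so $w\ge0$ there. On $[0,t_k]$ we use
  $\ell_k\le9\delta_k^2$, \eqref{eq:trivial} and $|\theta_k(0)|\le2\Theta_k$. Since
  $R_k\ge8$, we find
  \[|u(0)|+\sup_{[0,t_{k-1}]}w_-\le9\delta_k^2R_k\Theta_k(6+8\pi R_k)
    \le234c\,\delta_kR_k\Theta_k .\]
  By \eqref{eq:intF}, $\int_0^{t_{k-1}}|F_k|\le128\pi c\,\delta_kR_k\Theta_k$. As
  $(234+128\pi)c<1$, Lemma \ref{lem:comp} yields
  \begin{align}
    \label{eq:lower}
    \re z_k\ge R_k\Theta_k(0.9h-\delta_k)\qquad\text{on }[0,t_{k-1}].
  \end{align}
  Now $\Theta_{k-1}=\int_0^{t_{k-1}}\ell_kz_k$, and
  $\int_{I_k}\ell_kh\ge m_k-4\delta_k$ by Lemma \ref{lem:sub} and
  \eqref{eq:tails}. Together with \eqref{eq:m} this gives
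  \[\re\Theta_{k-1}\ge R_k\Theta_k\big(0.9(m_k-4\delta_k)-\pi\delta_k\big)
    \ge0.89\,m_kR_k\Theta_k .\]
  Finally, $m_kR_k\ge(K/k)^{5/3}\ge(2n/k)^{5/3}$ and $0.89\cdot2^{5/3}>e$.
\end{proof}

\subsection{The Full Chain and Its Persistence}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
  By Lemma \ref{lem:start} and Proposition \ref{prop:echo}, \eqref{eq:gain} holds
  for $k=n,\dots,1$. Since $n!\le e\,n^{n+1/2}e^{-n}$,
  \[\psi\ge\frac{e^n}2\Big(\frac{n^n}{n!}\Big)^{5/3}
    \ge\frac12e^{(8n-5)/3}n^{-5/6}\ge4e^{2n+2}\ge4e^K .\]
  The third inequality reads $\frac{2n-11}3-\frac56\log n\ge\log8$. It holds for
  $n=12$, and hence for all $n\geq12$.

  The case $k=1$ of \eqref{eq:envelope} and \eqref{eq:gain}, together with
  $(H_0)$, gives
  \begin{align}
    \label{eq:final}
    Z_j(\infty)\le2^{2-j}R_1|\Theta_1|,\qquad
    R_1|\Theta_1|\le\frac{\psi}{0.89\,m_1},\qquad|\Theta_j|\le2^{-j}\psi .
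  \end{align}
  Here $R_1=c\eta$, and $m_1$ depends only on $\nu$. As
  $\theta_n(0)\le2|\Theta_n|$, (c) follows from \eqref{eq:final} and
  \eqref{eq:trivial}.

  For $t\ge2\eta$, equation \eqref{eq:theta} gives
  \[\theta_2(t)-\Theta_0=\Theta_2+\int_{t_0}^t\ell_1z_1+\int_{t_2}^t\ell_3z_3 .\]
  By \eqref{eq:tails} and \eqref{eq:final}, the right-hand side has modulus at
  most $\psi/4+(2+\frac{15}2)c|\Theta_1|\le\psi/2$. This is (a).

  Similarly, $\int_{2\eta}^\infty\ell_j\le1/\eta$ for all $j$, so
  $|\theta_j(t)-\theta_j^\infty|\le2^{4-j}c|\Theta_1|$ for $t\geq2\eta$. The
  $\ell^2$ norm of this bound is at most
  $10c|\Theta_1|\le5c\psi\le10c|\theta_2^\infty|$, which gives (b).

  Finally, let $k=1$ and $|t-\eta|\le1$. Then $h(t)\ge\frac9{25}m_1$, so
  \eqref{eq:lower} and \eqref{eq:m} imply $|z_1(t)|\ge0.3\,m_1R_1|\Theta_1|$.
  Since $\psi\le\pi Z_1(\infty)\le2\pi R_1|\Theta_1|$, this proves (d).
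\end{proof}

\begin{thebibliography}{MSHZ20}

\bibitem[Bed20]{Bed}
J.~Bedrossian.
\newblock Nonlinear echoes and Landau damping with insufficient regularity.
\newblock {\em Tunisian J. Math.}, 3:121--205, 2020.

\bibitem[BM15]{BM}
J.~Bedrossian and N.~Masmoudi.
\newblock Inviscid damping and the asymptotic stability of planar shear flows in
  the 2D Euler equations.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:195--300, 2015.

\bibitem[DM18]{DM}
Y.~Deng and N.~Masmoudi.
\newblock Long time instability of the Couette flow in low Gevrey spaces.
\newblock arXiv:1803.01246, 2018.

\bibitem[DZ21]{DZ}
Y.~Deng and C.~Zillinger.
\newblock Echo chains as a linear mechanism: norm inflation, modified exponents
  and asymptotics.
\newblock {\em Arch. Ration. Mech. Anal.}, 242:643--700, 2021.

\bibitem[KZ23]{KZ}
N.~Knobel and C.~Zillinger.
\newblock On echoes in magnetohydrodynamics with magnetic dissipation.
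\newblock arXiv:2301.06935, 2023.

\bibitem[Luo26]{Luo}
Y.~Luo.
\newblock Infinitely many plasma echo cascades and Sobolev norm divergence at the
  Gevrey-3 threshold.
\newblock arXiv:2611.25540, 2026.

\bibitem[MSHZ20]{MSZ}
N.~Masmoudi, B.~Said-Houari, and W.~Zhao.
\newblock Stability of Couette flow for 2D Boussinesq system without thermal
  diffusivity.
\newblock arXiv:2010.01612, 2020.

\bibitem[MV11]{MV}
C.~Mouhot and C.~Villani.
\newblock On Landau damping.
\newblock {\em Acta Math.}, 207(1):29--201, 2011.

\bibitem[Orr07]{Orr}
W.~M'F. Orr.
\newblock The stability or instability of the steady motions of a perfect liquid
  and of a viscous liquid.
\newblock {\em Proc. Roy. Irish Acad. Sect. A}, pages 69--138, 1907.

\bibitem[ZZ26]{ZZ}
W.~Zhao and R.~Zi.
\newblock Stability of plasma echo growth and the sharp Sobolev stability
  threshold for the Vlasov--Poisson--Landau equation.
\newblock arXiv:2611.20080, 2026.

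\bibitem[Zil21a]{Z}
C.~Zillinger.
\newblock On echo chains in the linearized Boussinesq equations around traveling
  waves.
\newblock arXiv:2103.15441, 2021. Statement numbers refer to this preprint.

\bibitem[Zil21b]{ZLandau}
C.~Zillinger.
\newblock On echo chains in Landau damping: traveling wave-like solutions and
  Gevrey 3 as a linear stability threshold.
\newblock {\em Ann. PDE}, 7(1):1--29, 2021.

\end{thebibliography}

\end{document}
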